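\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Co}{\mathscr{C}}
\newcommand{\Cow}{\Co^1_{\mathbb W}}
\newcommand{\Ar}{\mathscr{A}}
\newcommand{\Ex}{\mathscr{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\grad}{\nabla}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title[Contact stability of ruled graphs in $\HH$]{A short proof of the
contact stability of ruled graphs in the first Heisenberg group}
\author{Claude}
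\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 49Q20}
\keywords{Heisenberg group, sub-Riemannian perimeter, contact
diffeomorphisms, calibrations, Bernstein's problem}

\begin{document}

\begin{abstract}
Golo proved that entire $\Co^1$-intrinsic graphs ruled by horizontal lines in
the first Heisenberg group are critical and stable under contact variations,
although they need not minimize area. We deduce this from Stokes' theorem for
one explicit closed $2$-form, without computing any contact variation and
without approximating the graph by smooth ones. The argument gives more: along
every contact variation, the area has a local minimum at the ruled graph.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the variations that are available for the sub-Riemannian
area $\Ar$ in the first Heisenberg group $\HH$.

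We begin with some notation; details are in Section~\ref{sec:prelim}.
A continuous function $f(\eta,\tau)$ on $\R^2$ is \emph{$\Co^1$-intrinsic},
written $f\in\Cow$, if the distribution
$\grad^ff=\de_\eta f+\frac12\de_\tau(f^2)$ is continuous. Its intrinsic graph
$\Gamma_f\subset\HH$ has area element $\sqrt{1+(\grad^ff)^2}\dd\eta\dd\tau$.
Following \cite{Golo}, we say that \emph{$\Delta^ff=0$ in the weak Lagrangian
sense} if each point of $\R^2$ lies on an integral curve of
$\grad^f=\de_\eta+f\de_\tau$ on which $\grad^ff$ is constant. For smooth $f$
this is the minimal surface equation $\grad^f\grad^ff=0$.

\emph{Bernstein's problem} asks whether an area-minimizing $\Gamma_f$ must be a
vertical plane. The answer is positive if $f$ is $\Co^2$ \cite{BSV}, $\Co^1$
\cite{GR} or locally Lipschitz \cite{NS}, and also if $\Gamma_f$ is ruled
\cite{YoungRuled}. For general $f\in\Cow$, a smooth deformation of $\Gamma_f$
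may have infinite area. Contact diffeomorphisms do not have this defect, and the
corresponding variation formulas are studied in \cite{FMV,Golo,YoungHarm}.
The main theorem of Golo \cite[Theorem~1.1]{Golo} states that some graphs pass
the first and second order tests for contact variations without being
area-minimizing. We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
Let $f\in\Cow$ satisfy $\Delta^ff=0$ in the weak Lagrangian sense.
\begin{enumerate}
\item[(a)] Let $\Omega\subset\HH$ be open and let $\Phi_\epsilon:\HH\to\HH$ be
a smooth family of contact diffeomorphisms, equal to the identity outside a
compact subset of $\Omega$, with $\Phi_0=\Id$. Then
$\epsilon\mapsto\Ar(\Phi_\epsilon(\Gamma_f)\cap\Omega)$ is smooth and has a
local minimum at $0$. In particular,
\[
\left.\frac{\D}{\D\epsilon}\right|_{\epsilon=0}
\Ar(\Phi_\epsilon(\Gamma_f)\cap\Omega)=0,
\qquad
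\left.\frac{\D^2}{\D\epsilon^2}\right|_{\epsilon=0}
\Ar(\Phi_\epsilon(\Gamma_f)\cap\Omega)\ge0 .
\]
\item[(b)] If $f$ is smooth and is not of the form $a\eta+b$ with $a,b\in\R$,
then $\Gamma_f$ is not area-minimizing.
\end{enumerate}
\end{theorem}

As usual, if $\Ar(\Gamma_f\cap\Omega)=\infty$, then (a) refers to the area in a
bounded neighbourhood of the support of the variation. Both parts apply to
$f=2\eta\tau/(1+\eta^2)$: the integral curves of $\grad^f$ are the parabolas
$\tau=s(1+\eta^2)$, on which $\grad^ff=2s$.

The proof in \cite{Golo}, which is the only earlier one we know of, has three
stages. Contact variations are converted into planar ones, and the area is
differentiated twice. For smooth solutions, a long sequence of integrations by
parts turns the second variation into a sum of squares. General solutions are
then approximated by smooth solutions, using a characterization of the families
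of parabolas that foliate the plane.

We replace all three stages by a calibration argument. Since $\Gamma_f$ need not
be minimizing, a calibration in $\HH$, as in \cite{BSV}, cannot be expected. We
therefore add one variable. The graph is ruled by horizontal lines, and we let
each line keep its original direction $\alpha$ as a label while it is deformed.
On $\HH\times\R_\alpha$ there is a closed $2$-form that calibrates the area up
to an error term. Along each deformed line this error is a variance, because the
line stays horizontal. Hence it has the right sign.

The parabolas of Section~\ref{sec:lagr} appear in \cite{BSV,Golo}, and
Lemma~\ref{lem:area} is a standard change of variables, compare \cite{FMV}.
Part (b) is known: the example belongs to the family of \cite{DGN}, and the
general case and the method we follow are from \cite{BSV}. We include short
proofs of all these facts, so that for smooth $f$ the paper uses only calculus.
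For non-smooth $f$ we quote two basic properties of $\Cow$, namely
\eqref{eq:char} and \eqref{eq:GG} below.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:lagr}
parametrizes $\Gamma_f$ by its lines, and Section~\ref{sec:contact} gives the
area of its contact images. Section~\ref{sec:main} contains the calibration and
the proof of Theorem~\ref{thm:main}. The Appendix, which is not needed for that
proof, recovers the integral form of the result stated in
\cite[Theorem~8.2]{Golo}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Heisenberg group}
We take $\HH=\R^3$ with the product
\[
(\xi,\eta,\tau)*(\xi',\eta',\tau')=(\xi+\xi',\eta+\eta',\tau+\tau'+\xi\eta').
\]
In terms of exponential coordinates of the first kind,
$(\xi,\eta,\tau)=(x,y,z+\frac12xy)$. The left-invariant fields $X=\de_\xi$ and
$Y=\de_\eta+\xi\de_\tau$ span the \emph{horizontal bundle}, which is the kernel
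of
\[
\theta:=\D\tau-\xi\dd\eta .
\]
We identify every horizontal plane with the Euclidean plane through the frame
$(X,Y)$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar
product and the norm.

\subsection{Perimeter}
The \emph{perimeter} of a measurable set $E$ in an open set $\Omega$ is the
supremum of $\int_E(XV_1+YV_2)\dd\xi\dd\eta\dd\tau$ over
$V_1,V_2\in\Co^\infty_c(\Omega)$ with $V_1^2+V_2^2\le1$. With
$\beta=V_1\dd\eta-V_2\dd\xi$, this reads
\begin{equation}\label{eq:per}
P(E;\Omega)=\sup_\beta\int_E\D(\beta\wedge\theta).
\end{equation}
We also denote it by $\Ar(\de E\cap\Omega)$. The surface $\de E$ is
\emph{area-minimizing} if $P(E;\Omega)\le P(E';\Omega)$ whenever $\Omega$ is
bounded and $E\triangle E'\Subset\Omega$.

\subsection{Intrinsic graphs}
The definition of $\Cow$ given in the Introduction is equivalent to the one by
intrinsic differentiability, see \cite{ASV,BS}. For $f\in\Cow$ we set
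\[
\Gamma_f:=\{\xi=f(\eta,\tau)\},\qquad E_f:=\{\xi\le f(\eta,\tau)\},\qquad
\psi:=\grad^ff .
\]
On $\Gamma_f$ we consider the horizontal field $T:=\psi X+Y$ and the measure
$\D\mu:=\D\eta\dd\tau$. Integral curves of $\grad^f$ are always defined on open
intervals. We use two standard facts. First, every integral curve
$t\mapsto(t,\gamma(t))$ of $\grad^f$ satisfies
\begin{equation}\label{eq:char}
\gamma''(t)=\psi(t,\gamma(t)),
\end{equation}
see \cite{Daf,BS}. Second, the Gauss--Green formula
\begin{equation}\label{eq:GG}
\int_{E_f}\D(\beta\wedge\theta)=\int_{\Gamma_f}\beta(T)\dd\mu
\end{equation}
holds for every smooth compactly supported $1$-form $\beta$. This restates the
formulas of \cite{ASV} for the perimeter measure $\|T\|\mu$ and the outer normal
$(X-\psi Y)/\|T\|$ of $E_f$; note that adding a multiple of $\theta$ to $\beta$
changes neither side. For smooth $f$, \eqref{eq:char} is the chain rule and
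\eqref{eq:GG} is the divergence theorem.

\section{Lagrangian solutions and their rulings}\label{sec:lagr}

Even when $f$ is not Lipschitz, its parabolas depend in a Lipschitz way on a
suitable label. A similar labelling of characteristics, by sums of their values,
is used in \cite{BCS}.

\begin{lemma}\label{lem:rulings}
Let $f\in\Cow$ satisfy $\Delta^ff=0$ in the weak Lagrangian sense. There are
Lipschitz functions $a,b,c:\R\to\R$, with $a$ non-decreasing, such that
\[
g(t,s):=\tfrac12a(s)t^2+b(s)t+c(s)
\]
is increasing in $s$, the map $G(t,s):=(t,g(t,s))$ is a homeomorphism of $\R^2$,
and $f\circ G=\de_tg$, $\psi\circ G=a$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the set of polynomials $q$ of degree at most two such that
\begin{equation}\label{eq:jet}
q'(t)=f(t,q(t))\quad\text{and}\quad q''(t)=\psi(t,q(t))
\end{equation}
for all $t$. Given $(t_0,\tau_0)$, exactly one polynomial $q$ of degree at most
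two has $q(t_0)=\tau_0$ and satisfies \eqref{eq:jet} at $t_0$. The set of $t$
where this $q$ satisfies \eqref{eq:jet} is closed. It is also open. Indeed, if
it contains $t_1$, take an integral curve through $(t_1,q(t_1))$ on which $\psi$
is constant. By \eqref{eq:char} it is the graph of a polynomial of degree at
most two with the same $2$-jet as $q$ at $t_1$, that is, of $q$. Hence
$q\in\mathcal Q$, and the graphs of the elements of $\mathcal Q$ partition the
plane.

It follows that $\mathcal Q$ is totally ordered and that, for each $t$, the map
$q(0)\mapsto q(t)$ is an increasing bijection of $\R$, hence continuous. So we
may label the elements of $\mathcal Q$ by
\[
s=q(-1)+q(0)+q(1),
\]
which takes each real value once. Let $g(\cdot,s)$ be the element with label
$s$. The functions $g(-1,\cdot)$, $g(0,\cdot)$, $g(1,\cdot)$ are increasing and
add up to the identity, so they are $1$-Lipschitz. The coefficients $a,b,c$ are
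linear combinations of them. The function $a(s)=\lim_{t\to\infty}2g(t,s)/t^2$ is
non-decreasing. Finally, $G$ is a continuous bijection that maps open rectangles
to open sets.
\end{proof}

Thus $S:=(\de_tg,\,t,\,g)$ is a locally Lipschitz homeomorphism of $\R^2$ onto
$\Gamma_f$. We call the horizontal lines $S(\cdot,s)$ the \emph{rulings}.
Differentiating $S$, and substituting $\tau=g(t,s)$ for fixed $t$, we get
\begin{equation}\label{eq:S}
\de_tS=aX+Y=T,\qquad S^*\theta=\de_sg\dd s,\qquad \D\mu=\de_sg\dd t\dd s .
\end{equation}
Here and below, derivatives in $s$ are taken almost everywhere.

\section{Contact deformations}\label{sec:contact}

A smooth diffeomorphism $\Phi$ between open subsets of $\HH$ is \emph{contact}
if it preserves the horizontal bundle, that is, if $\Phi^*\theta=\lambda\theta$
for a nowhere vanishing function $\lambda$. It preserves the orientation, since
$\Phi^*(\theta\wedge\D\theta)=\lambda^2\,\theta\wedge\D\theta$.

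\begin{definition}\label{def:var}
Let $f\in\Cow$. A \emph{contact deformation} of $\Gamma_f$ is a contact
diffeomorphism $\Phi:U\to\Phi(U)$, with $U\supset\Gamma_f$ open, that is the
identity outside a closed set $K$ such that $K\cap\Gamma_f$ is compact.
A \emph{contact variation} of $\Gamma_f$ is a smooth family $\Phi_\epsilon$ of
contact deformations, with the same $U$ and $K$, such that $\Phi_0=\Id$.
\end{definition}

For a contact deformation, $\lambda$ is positive on $\Gamma_f$, because
$\Gamma_f$ is connected and $\lambda=1$ outside $K$.

\begin{lemma}\label{lem:area}
If $\Phi$ is a contact deformation of $\Gamma_f$ and $\Omega\subset U$ is open,
then
\[
\Ar(\Phi(\Gamma_f)\cap\Phi(\Omega))
=\int_{\Gamma_f\cap\Omega}\lambda\,\|\D\Phi(T)\|\dd\mu .
\]
\end{lemma}

\begin{proof}
For $\beta$ compactly supported in $\Phi(\Omega)$, formula \eqref{eq:GG} gives
\[
\int_{\Phi(E_f\cap\Omega)}\D(\beta\wedge\theta)
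=\int_{E_f}\D(\lambda\,\Phi^*\beta\wedge\theta)
=\int_{\Gamma_f\cap\Omega}\lambda\,\beta(\D\Phi(T))\dd\mu .
\]
Now take the supremum as in \eqref{eq:per}.
\end{proof}

The change of area produced by $\Phi$ is therefore
\begin{equation}\label{eq:E}
\Ex(\Phi):=\int_{K\cap\Gamma_f}\big(\lambda\,\|\D\Phi(T)\|-\|T\|\big)\dd\mu .
\end{equation}

\section{Contact variations of ruled graphs}\label{sec:main}

The key fact is that a contact deformation which turns the rulings by at most a
right angle cannot decrease the area.

\begin{proposition}\label{prop:key}
Let $f\in\Cow$ satisfy $\Delta^ff=0$ in the weak Lagrangian sense, and let
$\Phi$ be a contact deformation of $\Gamma_f$ with
$\langle\D\Phi(T),T\rangle\ge0$ on $\Gamma_f$. Then $\Ex(\Phi)\ge0$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:key}}
On $\HH\times\R$, with last coordinate $\alpha$, consider the horizontal
coordinates rotated by the angle $\alpha$:
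\[
u:=\eta\cos\alpha+\xi\sin\alpha,\qquad v:=\xi\cos\alpha-\eta\sin\alpha .
\]
Then $\D\theta=\D\eta\wedge\D\xi=(\D u-v\dd\alpha)\wedge(\D v+u\dd\alpha)$, that
is,
\begin{equation}\label{eq:dtheta}
\D\big(\theta-\tfrac12v^2\dd\alpha\big)=\D u\wedge(\D v+u\dd\alpha).
\end{equation}
This identity has two immediate consequences:
\begin{enumerate}
\item[(i)] the $2$-form $\omega:=\D u\wedge(\theta-\frac12v^2\dd\alpha)$ is
closed on $\HH\times\R$;
\item[(ii)] the $1$-form $\theta+v\dd u$ is closed on each slice
$\HH\times\{\alpha\}$.
\end{enumerate}

We lift $\Gamma_f$ and $\Phi(\Gamma_f)$ to $\HH\times\R$ using the same angle:
\[
Q_0(t,s):=\big(S(t,s),\arctan a(s)\big),\quad
Q_1(t,s):=\big(\Phi(S(t,s)),\arctan a(s)\big).
\]
Choose a square $R=I\times I$ whose interior contains the compact set
$S^{-1}(K)$, so that $Q_0=Q_1$ near $\de R$. For $i=0,1$ put $u_i:=u\circ Q_i$
and $v_i:=v\circ Q_i$. Put also $\lambda_0:=1$ and $\lambda_1:=\lambda\circ S$,
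and denote $\de_t$ by a dot. The numbers $\dot u_i$ and $\dot v_i$ are the
components, along $T$ and orthogonal to $T$, of the vector $T$ for $i=0$ and of
the vector $\D\Phi(T)$ for $i=1$. Hence
\begin{equation}\label{eq:speed}
\dot u_0=\|T\|,\qquad \dot v_0=0,\qquad 0\le\dot u_1\le\|\D\Phi(T)\| .
\end{equation}

By \eqref{eq:S} we have $Q_i^*\theta=\lambda_i\,\de_sg\dd s$. Moreover
$Q_i^*\D\alpha=m\dd s$, where $m:=a'/(1+a^2)\ge0$. Therefore
\[
Q_i^*\omega=\dot u_i\big(\lambda_i\,\de_sg-\tfrac12m\,v_i^2\big)\dd t\wedge\D s .
\]
By (i) and Stokes' theorem,\footnote{If the $Q_i$ are only Lipschitz, apply it
to their mollifications. These still agree near $\de R$, they converge uniformly
on $R$, and their differentials converge boundedly almost everywhere.}
$\int_RQ_0^*\omega=\int_RQ_1^*\omega$. Together with \eqref{eq:E} and
\eqref{eq:speed}, this gives
\begin{equation}\label{eq:calib}
\Ex(\Phi)\ge\int_R(\lambda_1\dot u_1-\dot u_0)\,\de_sg\dd t\dd s
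=\frac12\int_I m\int_I\big(v_1^2\dot u_1-v_0^2\dot u_0\big)\dd t\dd s .
\end{equation}

Now fix $s$. The curves $Q_0(\cdot,s)$ and $Q_1(\cdot,s)$, restricted to $I$,
lie in one slice and have the same endpoints, and $\theta$ vanishes along both.
Integrating $\D u$ and the form in (ii) along them, and recalling that $v_0$
does not depend on $t$, we get
\[
\int_I\dot u_1\dd t=\int_I\dot u_0\dd t,\qquad
\int_Iv_1\dot u_1\dd t=v_0\int_I\dot u_0\dd t .
\]
Consequently
\[
\int_I\big(v_1^2\dot u_1-v_0^2\dot u_0\big)\dd t
=\int_I(v_1-v_0)^2\,\dot u_1\dd t\ge0,
\]
and \eqref{eq:calib} yields $\Ex(\Phi)\ge0$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{sec:a}
Let $\Phi_\epsilon$ be any contact variation of $\Gamma_f$. The integrand in
\eqref{eq:E} is a smooth function of $\epsilon$, of the point and of the value
of $\psi$, and the domain is compact. So $\epsilon\mapsto\Ex(\Phi_\epsilon)$ is
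smooth. The function $\langle\D\Phi_\epsilon(T),T\rangle$ equals $\|T\|^2\ge1$
on $\Gamma_f\setminus K$, and it converges to $\|T\|^2$ uniformly on
$K\cap\Gamma_f$ as $\epsilon\to0$. By Proposition~\ref{prop:key},
\begin{equation}\label{eq:locmin}
\Ex(\Phi_\epsilon)\ge0=\Ex(\Phi_0)\qquad\text{for $|\epsilon|$ small.}
\end{equation}
For the family in the statement we have $\Phi_\epsilon(\Omega)=\Omega$, so
Lemma~\ref{lem:area} gives
$\Ar(\Phi_\epsilon(\Gamma_f)\cap\Omega)=\Ar(\Gamma_f\cap\Omega)+\Ex(\Phi_\epsilon)$.
\qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}
Relabel the parabolas of Lemma~\ref{lem:rulings} so that $c(s)=s$. Then
$a=\psi(0,\cdot)$ and $b=f(0,\cdot)$ are smooth. Differentiating
$\de_tg=f\circ G$ in $s$, we see that
\[
w:=\de_sg=\tfrac12a't^2+b't+1
\qquad\text{solves}\qquad \de_tw=(\de_\tau f\circ G)\,w .
\]
Hence $w>0$ and $G$ is a diffeomorphism. If $a'\equiv0$, then $w>0$ forces
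$b'\equiv0$, so $f=a\eta+b$, which is excluded. Thus $a'>0$ on a non-degenerate
compact interval $J$, and $w$ has a positive lower bound on $\R\times J$.

For $k\in\Co^\infty_c(\R^2)$ define $\varphi$ by $\varphi\circ G=k/w$, and put
$f_\epsilon:=f+\epsilon\varphi$. Then
\[
\grad^{f_\epsilon}f_\epsilon
=\psi+\epsilon(\grad^f\varphi+\varphi\,\de_\tau f)
+\tfrac12\epsilon^2\de_\tau(\varphi^2).
\]
In the coordinates $(t,s)$ we have
$\grad^f\varphi+\varphi\,\de_\tau f=\de_tk/w$ and $\de_\tau\psi=a'/w$. After one
integration by parts in $\tau$, the second derivative of the area of
$\Gamma_{f_\epsilon}$ at $\epsilon=0$ is
\begin{multline*}
\int_{\R^2}\frac{(\grad^f\varphi+\varphi\,\de_\tau f)^2-\varphi^2\de_\tau\psi}
{(1+\psi^2)^{3/2}}\dd\eta\dd\tau\\
=\int_{\R^2}\left(\frac{(\de_tk)^2}{w}-\frac{a'k^2}{w^2}\right)
\frac{\D t\dd s}{(1+a^2)^{3/2}} .
\end{multline*}
Take $k(t,s)=\rho(t/L)\chi(s)$, where $\rho,\chi\in\Co^\infty_c(\R)$, $\rho=1$
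on $[-1,1]$, and $\chi\not\equiv0$ is supported in $J$. The integral of the
first term is $O(1/L)$. The integral of the term that is subtracted has a
positive lower bound for $L\ge1$. So the second derivative is negative for large
$L$, and $\Gamma_f$ is not area-minimizing. \qed

\appendix
\section{The variation formulas}

In \cite[Theorem~8.2]{Golo}, contact stability is expressed through integrals
depending on a planar field $V=(V_1,V_2)\in\Co^\infty_c(\R^2;\R^2)$. We check
that this statement is a special case of \eqref{eq:locmin}.

Let $f$ be as in Theorem~\ref{thm:main}. Following
\cite[Proposition~5.2]{Golo}, lift the planar map $\phi=\Id+\epsilon V$ to
\[
\Phi_\epsilon:=\Big(\frac{Y\phi_2}{Y\phi_1},\phi_1,\phi_2\Big)
\quad\text{on }U:=\{|YV_1|<M\},\qquad M>\max_{\Gamma_f}|YV_1| .
\]
For small $\epsilon$ this is a diffeomorphism onto its image, because $\phi$ is
a diffeomorphism and the first component is a M\"obius function of $\xi$ with
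determinant $\det\D\phi$. The form $\Phi_\epsilon^*\theta$ vanishes on $X$ and
$Y$, and its value on $\de_\tau$ is $\lambda=\det\D\phi/Y\phi_1$. So
$\Phi_\epsilon$ is a contact variation of $\Gamma_f$, with $K=\R\times\spt V$.

Let dots denote derivatives along the rulings; thus $\dot V_i$ and $\ddot V_i$
are the functions $\grad^fV_i$ and $\Delta^fV_i$ of \cite{Golo}. The image of a
ruling has $\dot\eta=1+\epsilon\dot V_1$ and
$\xi=(f+\epsilon\dot V_2)/(1+\epsilon\dot V_1)$. Hence
$\lambda\|\D\Phi_\epsilon(T)\|=\det\D\phi\,\sqrt{1+\psi_\epsilon^2}$, where
\[
\psi_\epsilon=\frac{\dot\xi}{\dot\eta}
=\frac{(\psi+\epsilon\ddot V_2)(1+\epsilon\dot V_1)
-\epsilon\ddot V_1(f+\epsilon\dot V_2)}{(1+\epsilon\dot V_1)^3}
=\psi+\epsilon A+\frac{\epsilon^2}2B+O(\epsilon^3)
\]
and
\[
A=\ddot V_2-2\psi\dot V_1-f\ddot V_1,\qquad
B=6f\dot V_1\ddot V_1+6\psi\dot V_1^2-4\dot V_1\ddot V_2-2\ddot V_1\dot V_2 .
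\]
Since $\det\D\phi=1+\epsilon\dv V+\epsilon^2\det\D V$, the first and second
order conditions for the minimum \eqref{eq:locmin} read, with
$F:=\sqrt{1+\psi^2}$,
\begin{gather*}
\int_{\R^2}\Big[\frac{\psi}{F}A+F\dv V\Big]\dd\eta\dd\tau=0,\\
\int_{\R^2}\Big[\frac{A^2}{F^3}+\frac{\psi}{F}\,(B+2A\dv V)
+2F\det\D V\Big]\dd\eta\dd\tau\ge0 .
\end{gather*}
The first line, with $V_2=0$ and with $V_1=0$, gives the two equalities of
\cite[Theorem~8.2]{Golo}. The second line is its inequality.

\end{document}
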